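\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rm}{{\cal R}}

\title{EXACT GEODESIC QUANTUM KINEMATICS IN NEWTONIAN AND RELATIVISTIC SPACETIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The commutators of Riemann normal coordinates and geodesic momenta are
calculated exactly, for any Newtonian potential in any dimension and for any
metric. The position--momentum commutator at a single origin determines the
gravitational field. The momenta form a Lie triple system only in a locally
symmetric spacetime. We then find the backgrounds in which the momenta are
Hermitian. A Newtonian spacetime admits suitable measures if and only if its
potential is quadratic in space. For the invariant volume, a Riemannian or
Lorentzian background must be locally a product of symmetric spaces, harmonic
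spaces and a plane wave whose Jacobi determinant is translation invariant. In
four spacetime dimensions only symmetric spaces and uniformly rotating plane
waves remain. In five dimensions we construct further examples.
\end{abstract}

{\bf 1. Introduction.}
Let $e$ be a point of a manifold with a torsion-free connection. The points
near $e$ form a loop under geodesic multiplication
\cite{Kikkawa,Akivis,Sabinin}. Kuusk, \"Ord and Paal proposed its
infinitesimal right translations as the momenta of a quantum test particle
\cite{KOP,KO}, and a related construction is due to Kempf \cite{Kempf}. The
resulting commutators were found to lowest order in a general background and
for a weak plane wave \cite{KO}. Kuusk \cite{Kuusk} treated a two-dimensional
Newtonian spacetime, to lowest order in the coordinates and the potential. She
argued that the commutators carry dynamical information, and left the
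relativistic case open.

In the present paper no approximation is made. Secs.~2--5 give the algebra,
recover the field from it and decide when it closes. Their tools are classical.
All-order expansions are available for the double exponential map
\cite{Gavrilov} and for Jacobi propagators \cite{dev}, and Eq.~(\ref{hR})
below is, for metrics, a transport identity of the kind used for Synge's world
function \cite{OW}. A relation between the metric and the position--momentum
commutator was recently postulated in \cite{Kamali}; here such a relation is
derived.

The main results are Theorems 3 and 4, which classify the backgrounds with
Hermitian momenta. The condition turns out to be invariance of the volume
density under all parallel transports. Invariance under the geodesic flow alone
characterizes the D'Atri spaces \cite{CH}. We know of no earlier treatment of
the stronger condition.

\medskip
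{\bf 2. Geodesic translations and Jacobi fields.}
Let $M$ be a smooth $n$-dimensional manifold of one of two kinds.

1. $M$ has a metric $g$ and its Levi-Civita connection. We put $h=g^{-1}$.

2. $M$ is Newtonian, with $n=d+1$ and Galilean coordinates $(t,\vec x)$ ranging
over the product of an interval and a connected open set. The only nonzero
connection coefficients are $\Gamma^i_{00}=\partial_i\Phi$. We put
$h=\sum_i\partial_i\otimes\partial_i$ and $K_{ij}=\partial_i\partial_j\Phi$.

In both cases $h$ and a volume element are parallel. Let $\Rm$ be the curvature
and $A_y=\Rm(\cdot,y)y$ the Jacobi operator. The matrix $A_yh$ is symmetric. In
the Newtonian case, for $y=(t,\vec y)$, the operator $A_y$ takes spatial values
and acts on spatial vectors as $t^2K$.

Let $\tau^e_z$ be parallel transport along the geodesic from $e$ to $z$. The
geodesic product and its infinitesimal right translations are
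$$
xz=\exp_z\tau^e_z\exp_e^{-1}x,\qquad
R_Y(x)=\frac{d}{d\varepsilon}\Big|_{0}\,x\,(\exp_e\varepsilon Y),\quad Y\in T_eM .
$$
In normal coordinates $y$ with origin $e$ we write
$R_\alpha=R^\beta_\alpha(y)\partial_\beta$ and regard $R(y)$ as an endomorphism
of $T_eM$. The position operators multiply by $y^\alpha$, and the momenta are
${\bf p}_\alpha=-i\hbar R_\alpha$. Thus
\begin{equation}
[{\bf y}^\alpha,{\bf y}^\beta]=0,\qquad
[{\bf y}^\alpha,{\bf p}_\beta]=i\hbar R^\alpha_\beta(y),\qquad
[{\bf p}_\alpha,{\bf p}_\beta]=-\hbar^2[R_\alpha,R_\beta].
\label{alg}
\end{equation}

Let $A(s)$ be the Jacobi operator of the geodesic $\exp_e sy$, transported back
to $e$. Let $C(s)$ and $S(s)$ solve $J''+AJ=0$ with $C(0)=S'(0)=I$ and
$C'(0)=S(0)=0$. The geodesics $\exp_z s\tau^e_zy$, $z=\exp_e\varepsilon Y$, have
the variation field $C(s)Y$. The differential of $\exp_e$ at $sy$ is $S(s)/s$.
Therefore
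\begin{equation}
R(sy)=s\,S(s)^{-1}C(s).
\label{RSC}
\end{equation}
So each $R_Y$ obeys the geodesic deviation equation exactly, along every
geodesic from $e$. Since $A(s)y=0$, we also have
\begin{equation}
R(y)y=y,\qquad R(y)=I-\tfrac13A_y+O(y^3).
\label{Ry}
\end{equation}

\medskip
{\bf 3. The gravitational field from the commutator.}
Let $h(y)$ be the matrix of $h$ in normal coordinates, $h_e=h(0)$, and
$E=y^\alpha\partial_\alpha$. All statements in this section concern germs at $e$.

\begin{theorem}
The matrix $Rh_e$ is symmetric, and
\begin{equation}
h=(1-E)Rh_e,\qquad
R(y)h_e=h_e-\int_0^1\bigl(h(sy)-h_e\bigr)\frac{ds}{s^2}.
\label{hR}
\end{equation}
These formulas give a bijection between metrics in normal coordinates with
$g(e)=\eta$ and smooth matrices $R$ with $\eta R$ symmetric and $Ry=y$.
In a Newtonian spacetime $R$ determines $\Phi$ in the freely falling frame of $e$.
\end{theorem}

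{\it Proof.} Put
$$
{\cal F}=\begin{pmatrix}C&S\\C'&S'\end{pmatrix},\qquad
{\cal A}=\begin{pmatrix}0&I\\-A&0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}0&h_e\\-h_e&0\end{pmatrix}.
$$
Then ${\cal F}'={\cal A}{\cal F}$, and ${\cal A}\Pi+\Pi{\cal A}^T=0$ because
$Ah_e$ is symmetric. Hence ${\cal F}\Pi{\cal F}^T=\Pi$. In particular
$Ch_eS^T=Sh_eC^T$ and $C'h_eS^T-S'h_eC^T=-h_e$. So $S^{-1}Ch_e$ is symmetric and
\begin{equation}
(S^{-1}C)'h_e=-S^{-1}h_eS^{-T}=-h(sy)/s^2,
\label{wr}
\end{equation}
where the last step uses that $h$ is parallel. With (\ref{RSC}) and (\ref{Ry})
this gives (\ref{hR}).

Conversely, let $\eta R$ be symmetric and $Ry=y$. Then $R(0)=I$. The linear term
$r_{\alpha\beta\gamma}y^\gamma$ of $\eta R$ is symmetric in $\alpha,\beta$ and
skew in $\beta,\gamma$, so it vanishes. Define $g^{-1}=(1-E)R\eta^{-1}$. From
$(ER)y=E(Ry)-Ry=0$ we get $g(y)y=\eta y$, which is the criterion for normal
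coordinates. If $\tilde R$ is the translation matrix of $g$, then
$(1-E)(\tilde R-R)=0$. The difference is thus homogeneous of degree one. It is
also $O(y^2)$, hence zero.

In the freely falling frame, $e=0$ and $\Phi$ and $\nabla\Phi$ vanish at $\vec x=0$.
Let $\vec x(t,\vec y)$ be the passage from normal to Galilean coordinates and
$P=\partial\vec x/\partial\vec y$. The spatial block of $h$ is $k=(P^TP)^{-1}$,
and it is known from (\ref{hR}). Along a ray, $sP$ is the spatial block of $S$.
Its Wronskian with itself vanishes, so $P^TEP$ is symmetric. It follows that
$$
EP=\tfrac12Pk\,E(k^{-1}),\qquad P(0)=I .
$$
This is a regular linear equation on each ray, and it determines $P$. Then
$\vec x=\int_0^1P(t,s\vec y)\vec y\,ds$, and the geodesic equation gives
$t^2\nabla\Phi=(E-E^2)\vec x$. \hfill$\Box$

\medskip
{\bf 4. Exact kinematics in a Newtonian spacetime.}
Put $t(e)=0$ and $\vec y=t\vec v$. Let $K(r)$, $0\le r\le t$, be the tidal matrix
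on the trajectory that leaves $e$ with velocity $\vec v$. Let $\hat C$ and
$\hat S$ be the $d\times d$ solutions of $\ddot J+KJ=0$ with the initial data of
$C$ and $S$. The matrix $m=\hat S(t)^{-1}\hat C(t)$ is symmetric.
Eqs.~(\ref{RSC}) and (\ref{Ry}) give
\begin{equation}
R^0_\alpha=\delta^0_\alpha,\qquad R^i_j=t\,m_{ij},\qquad R^i_0=v^i-m_{ij}y^j .
\label{RN}
\end{equation}
In the coordinates $(t,\vec v)$ this reads $R_i=m_{ij}\partial/\partial v^j$ and
$R_0=\partial_t-v^iR_i$.

Let $U(r)=\hat C(r)-\hat S(r)m$, so that $U(0)=I$ and $U(t)=0$. Denote columns by
a subscript, and let $\Phi'''$ be the third spatial derivative of $\Phi$ on the
trajectory. The remaining commutators are
\begin{align}
[R_i,R_j]&=\int_0^t\bigl(\Phi'''(\hat C_j,U_i,U_l)-\Phi'''(\hat C_i,U_j,U_l)\bigr)dr\;
\frac{\partial}{\partial v^l},\label{RiRj}\\
[R_0,R_i]&=\bigl(\hat S^{-1}(\hat C-\hat C^{-T})\bigr)_{ij}R_j-v^j[R_j,R_i],
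\label{R0Ri}
\end{align}
the second wherever the $R_\alpha$ form a frame.

To derive (\ref{RiRj}), vary $K$ in the boundary value problem for $U$. Since
$m=-\dot U(0)$, Green's identity gives $\delta m=-\int_0^tU^T\delta K\,U\,dr$.
The field $R_i$ displaces the trajectory by $\hat S(r)m_i=\hat C_i-U_i$. Hence
$$
R_i(m_{jl})=-\int_0^t\Phi'''(\hat C_i-U_i,U_j,U_l)\,dr ,
$$
and antisymmetrization in $i,j$ gives (\ref{RiRj}). Next,
$$
[R_0,R_i]=(\dot m\,m^{-1}+m)_{ij}R_j-v^j[R_j,R_i].
$$
Here $\dot m=-\hat S^{-1}\hat S^{-T}$ as in (\ref{wr}), and
$m^{-1}=\hat S^T\hat C^{-T}$. This proves (\ref{R0Ri}).

For $d=1$ and constant $K=\omega^2$ we obtain $R^y_y=\omega t\cot\omega t$ and
$[R_0,R_y]=-\omega\tan(\omega t)R_y$. The leading terms $1-\omega^2t^2/3$ and
$-\omega^2t$ are those of \cite{Kuusk}.

For $d>1$ there is an effect that the linear approximation misses. Fix $\vec v$,
put $\sigma=r/t$, and evaluate $K$ at $e$. Then
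$$
\hat C=I-\tfrac12t^2\sigma^2K+O(t^3),\qquad
U=(1-\sigma)\bigl(I+\tfrac16t^2(2\sigma-\sigma^2)K\bigr)+O(t^3).
$$
The integrand in (\ref{RiRj}) becomes
$\frac13t^2(1-\sigma)^2(\sigma+\sigma^2)[K,\partial_lK]_{ij}+O(t^3)$. Thus
$$
[R_i,R_j]=\Bigl(\frac{7t^4}{180}[K,\partial_lK]_{ij}+O(t^5)\Bigr)
\frac{\partial}{\partial y^l}.
$$
At distance $\varrho$ from a point mass $M_0$, with unit radial vector $\vec n$,
the leading term is
$\frac7{20}(GM_0)^2t^4\varrho^{-7}(n_i\partial_j-n_j\partial_i)$. The spatial
momenta fail to commute at second order in Newton's constant.

\medskip
{\bf 5. Closure of the kinematic algebra.}
By (\ref{Ry}) the fields $[R_Y,R_Z]$ vanish at $e$. So the first nontrivial way
for the algebra to close is through double commutators.

\begin{theorem}
Fix one origin $e$. The fields $[[R_\alpha,R_\beta],R_\gamma]$ are constant linear
combinations of the $R_\delta$ near $e$ if and only if $\nabla\Rm=0$ near $e$.
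In the Newtonian case this means that $K$ is constant.
\end{theorem}

{\it Proof.} If $\nabla\Rm=0$, the $R_Y$ are the infinitesimal transvections at
$e$, and these form a Lie triple system \cite{KN}.

Conversely, let $[[R_Y,R_Z],R_W]=-R_{c(Y,Z)W}$ and put $B_X=c(\cdot,X)X$. By
(\ref{Ry}) the flow $f_s$ of $R_X$ takes $e$ to $sX$. Define $a(s)$ by
$a(s)Y=(f_s^*R_Y)(e)$. Then $a''=-aB_X$, $a(0)=I$ and $a'(0)=0$, so
$a(s)=\cos(s\sqrt{B_X})$. Varying $X$ in the equation $f_s(e)=sX$ gives
$sY=df_s\int_0^sa(r)Y\,dr$. Also $R(sX)Y=df_s\,a(s)Y$. Therefore
$$
R(X)=\sqrt{B_X}\cot\sqrt{B_X}.
$$
Comparison with (\ref{Ry}) shows that $B_X=A_X$. Both $c$ and $\Rm(e)$ are skew
in their first two arguments and obey the cyclic identity, so $c=\Rm(e)$ by
polarization.

The Jacobi identity makes each $c(Y,Z)$ a derivation of $c$. In the metric case
this is Cartan's condition for the existence of a symmetric space with metric
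$g(e)$ and curvature $\Rm(e)$ at its origin. In the Newtonian case we take the
potential $\frac12\vec x^{\,T}K(e)\vec x$ as the model. By (\ref{RSC}) the model
has the same matrix $R$ as $M$. By Theorem 1 it is locally isomorphic to $M$.
\hfill$\Box$

\medskip
{\bf 6. Hermitian momenta and the volume density.}
The operator ${\bf p}_\alpha$ is symmetric on test functions, with respect to a
smooth positive measure, exactly when $R_\alpha$ preserves that measure. We say
that $M$ has {\it Hermitian momenta} if each point has a convex neighbourhood on
which the $R_\alpha$ preserve the invariant volume, for every origin $e$ in that
neighbourhood. No other measure independent of $e$ can serve. Indeed,
${\rm div}\,R_Y(e)=0$ by (\ref{Ry}), so the density of such a measure has zero
gradient at every $e$.

Let $\theta(e,y)=\det S(1)$ be the Jacobian of $\exp_e$ at $y$. The map
$x\mapsto xz$ has the Jacobian $\theta(z,\tau^e_zy)/\theta(e,y)$ at $x=\exp_ey$.
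Differentiation in $z$ gives
\begin{equation}
{\rm div}\,R_Y=D_Y\log\theta,
\label{div}
\end{equation}
where $D_Y$ moves $e$ in the direction $Y$ and transports $y$ in parallel.

Let $\theta_k(e,y)$ be the Taylor term of degree $k$ in $y$ of $\log\theta$.
If $M$ has Hermitian momenta, every $\theta_k$ is a parallel symmetric tensor
by (\ref{div}). We compute the first of them by Ledger's method \cite{Besse}.
Write $A(s)=\sum A_js^j$ and $sS'S^{-1}=I+\sum_{k\ge2} b_ks^k$ as formal series.
Then $k\theta_k=\tr b_k$, and the Jacobi equation gives
$$
(k+1)b_k=-A_{k-2}-\sum_{i+j=k}b_ib_j .
$$
Hence $\theta_1=0$ and
\begin{equation}
\theta_2=-\tfrac16\tr A_0,\qquad \theta_3=-\tfrac1{12}\tr A_1,\qquad
\theta_4=-\tfrac1{20}\tr A_2-\tfrac1{180}\tr A_0^2 .
\label{th}
\end{equation}
With Hermitian momenta, the Ricci tensor $\tr A_y$ is therefore parallel. Then
$\tr A_j=0$ for $j\ge1$, so $Q(y)=\tr A_y^2$ is parallel too. This implies
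$2\tr A_0A_2+\tr A_1^2=0$, and the recursion gives
\begin{equation}
\theta_6=-\tfrac1{42}\tr(2b_2b_4+b_3^2)=-\tfrac1{90720}\tr(32A_0^3-9A_1^2).
\label{th6}
\end{equation}

\medskip
{\bf 7. Hermitian momenta in a Newtonian spacetime.}
For a symmetric matrix $K(t)$, let $\hat S(t,t_0)$ solve $\ddot J+KJ=0$ with
$J(t_0)=0$ and $\dot J(t_0)=I$. We call $K$ {\it admissible} if
$\det\hat S(t,t_0)$ depends only on $t-t_0$ for $t$ near $t_0$. We call $K$
{\it uniformly rotating} if $K(t)=e^{tF}K_0e^{-tF}$ with constant $K_0$ and
constant skew $F$. Such a $K$ is admissible, because a time shift conjugates
$\hat S$.

\begin{theorem}
In a Newtonian spacetime of any dimension the following are equivalent.

{\rm(i)} $\Phi$ is a polynomial of degree at most two in $\vec x$, with
time-dependent coefficients.

{\rm(ii)} For every origin $e$, all ${\bf p}_\alpha$ are symmetric for some
smooth positive measure near $e$, which may depend on $e$.

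{\rm(iii)} For every origin, the spatial momenta are symmetric for $dt\,d^dx$
near that origin.

\noindent
The spacetime has Hermitian momenta if and only if {\rm(i)} holds and $K(t)$ is
admissible. For $d\le2$ every admissible $K$ is uniformly rotating.
\end{theorem}

{\it Proof.} Let $t_e$ be the time of $e$, and write $y=(t,\vec y)$. Parallel
transport preserves the component $t$.

Assume (i). Then $\theta=t^{-d}\det\hat S(t_e+t,t_e)$. Hence $D_i\log\theta=0$,
which is (iii), and
$$
D_0\log\theta=\frac{\partial}{\partial t_e}\log\det\hat S(t_e+t,t_e)=:f(t).
$$
Since $R_\alpha t=\delta^0_\alpha$, all $R_\alpha$ preserve the measure
$\exp(-\int f\,dt)\,dt\,d^dx$. This is (ii). They preserve $dt\,d^dx$ for all
origins exactly when $K$ is admissible.

Assume (ii), and write the measure as $\exp(\psi)\,dt\,d^dx$. Then
$$
D_\alpha\log\theta+R^\beta_\alpha\partial_\beta\psi=0 .
$$
Let $\psi_k$ be the Taylor terms of $\psi$ in $y$. Degrees zero and one give
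$\psi_1=\psi_2=0$. Degree two gives $D_\alpha\theta_2=-\partial_\alpha\psi_3$,
where $\theta_2=-t^2\Delta\Phi(e)/6$. So the form
$t^2(\partial_\alpha\Delta\Phi)(e)\,dy^\alpha$ is closed, which means
$\partial_i\Delta\Phi(e)=0$. As $e$ is arbitrary, $\Delta\Phi$ depends on time
only.

It follows that $\psi_3$ is a multiple of $t^3$, and by (\ref{th})
$$
\theta_4=-t^4\Bigl(\tfrac1{40}\partial_t^2\Delta\Phi+\tfrac1{180}\tr K^2\Bigr)(e).
$$
Since $R^0_\alpha=\delta^0_\alpha$, the term $\psi_3$ does not contribute in
degree four. Thus $D_\alpha\theta_4=-\partial_\alpha\psi_5$, and closedness now
gives $\partial_i\tr K^2=0$. Therefore
$$
0=\Delta\tr K^2=2\sum_{i,j,l}(\partial_i\partial_j\partial_l\Phi)^2
+2K_{ij}\partial_i\partial_j\Delta\Phi .
$$
The last term is zero, so (i) holds. Under (iii), the equations
$D_i\theta_2=D_i\theta_4=0$ give $\partial_i\Delta\Phi=\partial_i\tr K^2=0$
directly, and (i) follows in the same way.

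Finally, let $K$ be admissible. By (\ref{th}) and (\ref{th6}), the quantities
$\tr K$, $\tr K^2$ and $\tr(32K^3-9\dot K^2)$ are constant. For $d\le2$ the
eigenvalues of $K$ are then constant, and so is $\tr\dot K^2$. If $K$ is scalar,
it is constant. Otherwise $\tr\dot K^2$ is a nonzero constant times the squared
angular velocity of the eigenvectors, so they rotate uniformly. \hfill$\Box$

For a point mass, $\Delta\Phi=0$ and the gradient of $\tr K^2$ is nowhere zero.
The proof shows that no measure makes all the momenta symmetric, at any origin.

\medskip
{\bf 8. A model with three space dimensions.}
The last statement of Theorem 3 fails for $d=3$. The following model is
extracted from the Jacobi equation of the seven-dimensional Damek--Ricci
harmonic space \cite{DR,BTV}, but we verify it directly.

Fix $\kappa>1$ and put $w=\kappa\cos\phi-1$ for $|\phi|<\arccos(1/\kappa)$. For
$q=(\xi,\zeta)\in{\mathbb C}\times{\mathbb R}$, with primes denoting $d/d\phi$,
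consider the Lagrangian
$$
L=\tfrac14\bigl(|\xi'|^2-{\rm Im}\,\bar\xi\xi'\bigr)
+\frac{\bigl(\zeta'+{\rm Re}\,\xi e^{i\phi}\bigr)^2}{2w}.
$$
The momentum $\nu=(\zeta'+{\rm Re}\,\xi e^{i\phi})/w$ is conserved, and
$\xi''=i\xi'+2\nu e^{-i\phi}$. The general solution, with $a,b\in{\mathbb C}$ and
$c\in{\mathbb R}$, is
$$
\xi=b+ae^{i\phi}-\nu e^{-i\phi},\qquad
\zeta=c+\nu\kappa\sin\phi-{\rm Im}\bigl(be^{i\phi}+\tfrac12ae^{2i\phi}\bigr).
$$

Impose $q(\phi_0)=0$ and write $\phi=\sigma+\delta$, $\phi_0=\sigma-\delta$. Then
$\xi(\phi)=2i\sin\delta\,(ae^{i\sigma}+\nu e^{-i\sigma})$. When this vanishes,
$a=-\nu e^{-2i\sigma}$ and $b=2\nu e^{-i\sigma}\cos\delta$, so that
$\zeta(\phi)=2\nu\sin\delta\,(\kappa\cos\sigma-\cos\delta)$. The initial momentum
$p=(\xi'(\phi_0)/2,\nu)$ has the Jacobian $1/4$ with respect to $(a,\nu)$. Hence
\begin{equation}
\det\frac{\partial q(\phi)}{\partial p}=32\sin^3\delta\,(\kappa\cos\sigma-\cos\delta).
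\label{D}
\end{equation}

Introduce the time $t\in{\mathbb R}$ by $\tanh(t/2)=\lambda\tan(\phi/2)$, where
$\lambda^2=(\kappa+1)/(\kappa-1)$ and $\lambda>0$. Put
$\chi=\cos(\phi/2)/\cosh(t/2)$, and let $\chi_0$ be its value at $t_0$. Then
\begin{gather*}
w=(\kappa-1)\chi^2,\qquad \dot\phi=w/\sqrt{\kappa^2-1},\\
\sin\delta=\frac{\chi\chi_0}{\lambda}\sinh\frac{t-t_0}2,\qquad
\kappa\cos\sigma-\cos\delta=(\kappa-1)\chi\chi_0\cosh\frac{t-t_0}2 .
\end{gather*}
In the time $t$ the kinetic matrix is
${\cal G}={\rm diag}(\frac12,\frac12,w^{-1})/\dot\phi$, with
$\det{\cal G}=(\kappa^2-1)^{3/2}/(4w^4)$.

Put $\vec x=O(t){\cal G}^{1/2}q$ with $O(t)\in SO(3)$, and choose $O$ to cancel
the skew part of the term bilinear in $\vec x$ and its velocity. The symmetric
part is a total derivative plus a potential. The equation of motion then takes
the form $d^2\vec x/dt^2+K(t)\vec x=0$ with $K$ real, symmetric and analytic.
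At $q=0$ we have $p={\cal G}\dot q$. So $\det\hat S(t,t_0)$ is (\ref{D})
multiplied by $(\det{\cal G}(t)\det{\cal G}(t_0))^{1/2}$. The factors $\chi$ and
$\chi_0$ cancel, and
$$
\det\hat S(t,t_0)=8\sinh^3\frac{t-t_0}2\,\cosh\frac{t-t_0}2 .
$$
Thus $K$ is admissible.

If $K$ were uniformly rotating, every solution would be an entire function of
$t$. Take the solution $\xi=e^{i\phi}$, $\zeta=-\sin\phi\cos\phi$. Since
$\cos\phi=(\kappa+\cosh t)/(1+\kappa\cosh t)$, we find
$$
\sqrt{\kappa^2-1}\;|\vec x|^2=\frac{1+\kappa\cosh t}{2}
+\frac{\sinh^2t\,(\kappa+\cosh t)^2}{(1+\kappa\cosh t)^2}.
$$
This has poles at $\cosh t=-1/\kappa$. So $K$ is not uniformly rotating.

\medskip
{\bf 9. Hermitian momenta in a relativistic spacetime.}
A Riemannian manifold is {\it harmonic} if $\theta(e,y)$ is a function of $|y|$
alone for small $y$ \cite{Besse}. A {\it plane wave} with profile $K(u)$ is the
metric
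\begin{equation}
g=2\,du\,dv-2\Phi(u,\vec x)\,du^2+d\vec x^{\,2}
\label{pp}
\end{equation}
with $\Phi=\frac12\vec x^{\,T}K(u)\vec x$.

\begin{theorem}
A Riemannian or Lorentzian manifold has Hermitian momenta if and only if, near
each point, it is a product of locally symmetric spaces, Riemannian harmonic
spaces and at most one plane wave with admissible profile.

A four-dimensional Lorentzian manifold has Hermitian momenta if and only if, near
each point, it is locally symmetric or is a plane wave with
$K(u)=e^{uF}K_0e^{-uF}$.
\end{theorem}

{\it Proof.} First let $\Phi$ in (\ref{pp}) be arbitrary. The only connection
coefficients whose upper index is not $v$ are $\Gamma^i_{uu}=\partial_i\Phi$.
No coefficient depends on $v$ or has a lower index $v$. So forgetting $v$ maps
geodesics and parallel fields to those of the Newtonian spacetime with $t=u$;
this is the Eisenhart--Bargmann correspondence \cite{DBKP}. The differential of
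$\exp$ is block triangular with $\partial_v\mapsto\partial_v$, and $\det g=-1$.
Hence the two spacetimes have the same $\theta$. By (\ref{div}) and Theorem 3,
the metric (\ref{pp}) has Hermitian momenta exactly when $\Phi$ is quadratic and
$K$ is admissible. The terms of $\Phi$ of degree at most one are removed by a
change of coordinates.

In locally symmetric and harmonic spaces $\theta$ is invariant under parallel
transport. The density of a product is the product of the densities. This proves
sufficiency.

For necessity, choose a simply connected neighbourhood of the given point whose
holonomy group does not decrease under further shrinking. By the de Rham--Wu
theorem \cite{Wu} it can be taken to be a product of a flat factor and factors
whose holonomy preserves no proper nondegenerate subspace. Taking $y$ tangent to
one factor shows that each factor has Hermitian momenta. So its tensors
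$\theta_k$ and $Q$ are parallel and invariant under its holonomy group $H$. We
treat the nonflat factors in turn.

1. A Riemannian factor is irreducible and has parallel Ricci tensor. It is
therefore Einstein, and analytic in normal coordinates \cite{DK}. By the
Berger--Simons theorem \cite{Simons}, either it is locally symmetric or $H$ is
transitive on the unit sphere. In the latter case each $\theta_k$ is a constant
multiple of $|y|^k$, and by analyticity the factor is harmonic. (Szab\'o
\cite{Szabo} used the Berger--Simons theorem in this way for Berwald norms.)

2. A two-dimensional Lorentzian factor with parallel Ricci tensor has constant
curvature. In higher dimensions we use the following result \cite{DO,Galaev}.
A connected subgroup of the Lorentz group that preserves no proper nondegenerate
subspace is either transitive on the future unit timelike vectors, or it fixes a
null vector $\ell$ and is transitive on the null vectors $y$ with $g(y,\ell)=1$.

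In the first case $Q(y)$ is a multiple of $g(y,y)^2$, so it vanishes for null
$y$. For such $y$, the operator $A_y$ kills $y$ and maps into $y^\perp$. Thus
$Q(y)$ is the squared norm of the self-adjoint map induced on the Euclidean space
$y^\perp/{\mathbb R}y$. Consequently $g(A_yZ,Z)=0$ for all null $y$ and all
$Z\perp y$. This condition forces constant curvature
\cite[Proposition 8.28]{ONeill}, as in the Lichnerowicz--Walker theorem on
harmonic spacetimes.

3. In the second case $\ell$ extends to a parallel null field. Then
$\Rm(\cdot,\cdot)\ell=0$ and $\Rm(\ell,\cdot)=0$, so $A_{y+s\ell}=A_y$. Any $y$
with $g(y,\ell)\ne0$ becomes null after adding a multiple of $\ell$. By
transitivity,
$$
Q(y)={\rm const}\cdot g(y,\ell)^4 .
$$
The operator $A_y$ kills $\ell$ and maps into $\ell^\perp$. Hence
$Q(y)=|\bar A_y|^2$, where $\bar A_y$ is the self-adjoint map induced on the
Euclidean space $\ell^\perp/{\mathbb R}\ell$.

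Fix $N$ with $g(N,\ell)=1$, and let $W,Y,Z\in\ell^\perp$. The map $\bar A_{N+sW}$
is a polynomial in $s$ of constant norm, so it is constant. Its $s^2$ term gives
$g(\Rm(Y,W)W,Z)=0$. By polarization the curvature tensor vanishes when all four
arguments lie in $\ell^\perp$. Its linear term gives $g(\Rm(Y,W)N,Y)=0$. So the
trilinear form $g(\Rm(Y,W)N,Z)$ on $\ell^\perp$ is alternating, and it vanishes
by the first Bianchi identity.

We have shown that $\Rm(Y,W)=0$ for all $Y,W\in\ell^\perp$. A metric with a
parallel null field and this property is a pp-wave, and locally it has the form
(\ref{pp}) \cite{GL}. By the first paragraph of the proof it is a plane wave with
admissible profile.

In four Lorentzian dimensions a harmonic factor is Einstein of dimension at most
three, so it has constant curvature. A plane wave factor has $d\le2$. By
Theorem 3 its profile is uniformly rotating. For $d=1$ the profile is constant
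and the wave is locally symmetric. \hfill$\Box$

The four-dimensional waves in Theorem 4 are among the homogeneous plane waves of
\cite{BO}. The model of Sec.~8 gives five-dimensional plane waves with Hermitian
momenta whose profiles are not uniformly rotating. A decomposition of the same
shape as in Theorem 4 is known for the different condition $\nabla\nabla\Rm=0$
\cite{BSS}.

\medskip
{\bf 10. Discussion.}
The suggestion of \cite{Kuusk} that the geodesic commutators contain dynamics
holds in a strong form. One commutator at one origin determines the field near
that origin, in the Newtonian and in the relativistic case.

The operators $-i\hbar R_\alpha$ are Hermitian only in the backgrounds of
Theorems 3 and 4. These include the constant tidal field to which the lowest
approximation of \cite{Kuusk} reduces. They exclude the field of a point mass and
the Schwarzschild spacetime. In general one can use the symmetric operators
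${\bf p}_\alpha-\frac{i\hbar}2D_\alpha\log\theta$, which have the same commutators
with ${\bf y}^\beta$.

Two questions are not settled here. For $d\ge3$ we have reduced Hermiticity with
respect to the invariant volume to a condition on the single matrix function
$K(t)$, but we have not listed all its solutions. We have also not studied
self-adjoint extensions, which depend on the boundary of the normal neighbourhood.

\end{document}
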